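\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dg}{\Delta_{\rm geo}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Dimension of geodesics in pure gravity]{An explicit lower bound on the dimension of geodesics in pure Liouville quantum gravity}
\author{Claude}
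\date{Autonomous unpublished manuscript}

\begin{abstract}
Geodesics of the Liouville quantum gravity (LQG) metric are known to have Euclidean Hausdorff dimension greater than $1$, but by an unspecified amount. We prove that for $\gamma=\sqrt{8/3}$, that is, for the conformally embedded Brownian map, the dimension is at least $1829/1800>1.016$. The bound comes from an explicit formula. A point of a geodesic is a point where two metric balls touch, and we change the law of the Brownian disk lying between them. The effect of this change on the conformal embedding can be computed exactly, thanks to a mean value property of conformal welding under a uniform rotation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
For $\gamma\in(0,2)$, the $\gamma$-LQG metric $D_h$ is the distance function of the formal tensor $e^{\gamma h}(dx^2+dy^2)$, where $h$ is a Gaussian free field (GFF). It was constructed and characterized in \cite{DDDF,DFGPS,GM}; see \cite{DDG} for a survey. The case $\gamma=\sqrt{8/3}$, called \emph{pure gravity}, had been treated earlier by Miller and Sheffield \cite{MS}. In that case the metric space is the Brownian map, the scaling limit of uniform planar maps, and LQG provides its conformal embedding.

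A basic question is how rough the geodesics are in this embedding. Gwynne, Pfeffer and Sheffield \cite{GPS} showed that geodesics from a fixed point have a deterministic Euclidean Hausdorff dimension $\Dg=\Dg(\gamma)$. Bhatia and Kavvadias \cite[Theorem 1]{BK} showed that almost surely every nontrivial segment of every geodesic has this dimension. Its value is not known for any $\gamma$. This is so even for the Brownian map, whose exact solvability concerns its intrinsic geometry and not its embedding. Gwynne and Pfeffer \cite{GP} gave an upper bound, which equals $(4+\sqrt{15})/6\approx1.312$ for pure gravity.

The closest earlier work to ours is that of Fan and Goswami \cite{FG}. Following a result of Ding and Zhang \cite{DZ} on Liouville first passage percolation, they proved that $\Dg>1$ for all parameters. They block geodesics by short circuits in annuli and then apply the criterion of Aizenman and Burchard \cite{AB}. The blocking probability is only known to be positive, so the argument yields no number. The same circuits were recently used in \cite{CC} to improve the bounds on the dimension of LQG itself, again by an inexplicit amount. As far as we know, the literature contains no numerical lower bound on $\Dg(\sqrt{8/3})$ other than $1$.

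\subsection{Lower bound on the dimension of geodesics in pure gravity}
From now on
\[
\gamma=\sqrt{8/3},\qquad \xi=\frac\gamma4=\frac1{\sqrt6},\qquad Q=\frac2\gamma+\frac\gamma2=5\xi .
\]

\begin{theorem}\label{thm:main}
Let $h$ be a whole-plane GFF. Almost surely, every nontrivial geodesic of the $\sqrt{8/3}$-LQG metric $D_h$ has Euclidean Hausdorff dimension at least
\begin{equation}\label{eq:main}
\sup_{1<x<3/2}\frac{(x+5)(4x-x^2-1)}{12x}\ \ge\ \frac{1829}{1800}\ >\ 1.016 .
\end{equation}
\end{theorem}

The number $1829/1800$ is the value at $x=6/5$. By local absolute continuity, the theorem also holds for the conformally embedded Brownian sphere.

\begin{remark}[Limits of the result]
We do not determine $\Dg$, and we do not expect \eqref{eq:main} to be sharp, since it uses only part of the randomness around a geodesic. The proof relies on a Markov property that is special to $\gamma=\sqrt{8/3}$.
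\end{remark}

Let us describe the idea. Let $P$ be the geodesic between two typical points $a,b$ of a Brownian sphere with metric $D$. The filled balls of radius $t$ around $a$ and of radius $D(a,b)-t$ around $b$ touch at $P(t)$. By a theorem of Le Gall and Riera \cite{LGR}, the rest of the sphere is a Brownian disk, which we call the \emph{gap}. So four independent sectors meet at $P(t)$. Two belong to the balls, and two are the ends of the gap.

The ends of the gap are described by a GFF on a strip with drift $-\xi$. We widen them by changing the drift to $-q$, with $q>\xi$. The cost of doing so is Gaussian. To find the gain we must know how the four sectors share the conformal angle at $P(t)$. If all four were quantum wedges, this would follow from the additivity of weights of Duplantier, Miller and Sheffield \cite{DMS}. The balls are not quantum wedges, and little is known about their conformal structure. However, each is glued to the gap with a uniform rotation. We show that after averaging over this rotation, the logarithm of the derivative of the embedding does not depend on what is glued in (Proposition \ref{prop:avg}). The balls can therefore be replaced by quantum disks.

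The outcome is the following statement. Here $\bN$ is the infinite measure on Brownian spheres with two marked points, embedded with $a=0$ and $b=\infty$. For $q\in(\xi,3\xi/2)$ set
\begin{equation}\label{eq:params}
\kappa=\frac q{q+Q},\qquad I=\frac{(q-\xi)^2}2 .
\end{equation}

\begin{proposition}\label{prop:measure}
For every $q\in(\xi,3\xi/2)$ and every small $\eta>0$, on an event of positive $\bN$-measure there is a nonzero measure $\mu$ on $[1,D(a,b)-1]$ with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item $\iint|t-t'|^{-(1-I/(\xi q)-\eta)}\mu(dt)\mu(dt')<\infty$.
\item For all large integers $k$ and all $t\in\operatorname{supp}\mu$, the closed $D$-ball of radius $e^{-(\xi q-\eta)k}$ around $P(t)$ has Euclidean diameter at least $e^{-(\kappa+\eta)k}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r_k=e^{-(\xi q-\eta)k}$ and $\rho_k=e^{-(\kappa+\eta)k}/8$, and let $t\in\operatorname{supp}\mu$. By (b), the annulus $\{\rho_k<|z-P(t)|<2\rho_k\}$ is crossed by a path of $D$-length at most $r_k$. By \ref{F2} below, for large $k$ it also contains a circuit of length at most $\rho_k^{-\eta}r_k$. If $|P(t')-P(t)|\le\rho_k$, then $P$ meets this circuit both before and after the times $t$ and $t'$. As $P$ is a geodesic, $|t-t'|\le\rho_k^{-\eta}r_k$. Hence
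\[
|P(t)-P(t')|\ge c\,|t-t'|^{\kappa/(\xi q)+O(\eta)}\qquad\text{for }t,t'\in\operatorname{supp}\mu ,
\]
with a random $c>0$. By (a) and Frostman's lemma, $P([1,D(a,b)-1])$ has dimension at least $(\xi q-I)/\kappa-O(\eta)$ on an event of positive measure.

Away from $a$ and $b$ the field is locally absolutely continuous with respect to a whole-plane GFF, and short segments of $P$ are determined locally to be geodesics. So by \cite[Theorem 1]{BK} this dimension is $\Dg$. Let $\eta\to0$. With $q=x\xi$,
\[
\frac{\xi q-I}{\kappa}=\frac16\Big(x-\frac{(x-1)^2}2\Big)\frac{x+5}x=\frac{(x+5)(4x-x^2-1)}{12x}. \qedhere
\]
\end{proof}

Several tools come from elsewhere. Holomorphic dependence on the modulus of an inserted annulus is the basic property of the Segal--Neretin semigroup \cite{HT}. Weldings of independent random measures go back to \cite{AJKS,She}. The local limit at a typical point of a Brownian geodesic was constructed, by a different decomposition, in \cite{Mou}. Our second moment argument has the same shape as the one for thick points in \cite{HMP}.

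Section \ref{sec:prelim} collects the known results that we use. Section \ref{sec:avg} proves the averaging property. Section \ref{sec:tilt} studies the widened gap, and Section \ref{sec:moment} proves Proposition \ref{prop:measure}.

The letters $c,C$ denote positive constants whose values may vary. They may depend on $q$ and $\eta$, and in almost sure statements they may be random. The implicit constant in $O(\eta)$ depends only on $q$.

\section{Some properties of the Brownian sphere}\label{sec:prelim}

\subsection{The metric and its geodesics}
By \cite{MS,GM}, the Brownian sphere and the free Brownian disk are the $\sqrt{8/3}$-quantum sphere and disk with their LQG metrics, areas and boundary lengths, up to multiplicative constants. The conformal structure is a local function of the metric measure structure \cite{MS,GMS}. We have $\bN(D(a,b)>1)<\infty$, and $P$ is unique. The following facts hold $\bN$-a.e.

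\begin{enumerate}[label={\bf F\arabic*},itemsep=1ex]
\item\label{F1} On compact subsets of $\C\setminus\{0\}$, the metric $D$ and the Euclidean metric are H\"older continuous with respect to each other \cite{DFGPS}, and each small Euclidean disk of radius $r$ has quantum area at least $r^C$.

\item\label{F2} Fix $\zeta>0$ and a compact subset of $\C\setminus\{0\}$. For all small $\rho$, all $z$ in this set and all integers $|i|,|j|\le2$, the annulus $\{2^i\rho<|\cdot-z|<2^{i+1}\rho\}$ contains a circuit whose length is at most $\rho^{-\zeta}$ times the distance across $\{2^j\rho<|\cdot-z|<2^{j+1}\rho\}$. This follows by a union bound from \cite[Proposition 3.1]{DFGPS}, which places both quantities within a factor $\rho^{\pm\zeta/3}$ of $\rho^{\xi Q}e^{\xi h_\rho(z)}$ with superpolynomially high probability.

\item\label{F3} If geodesics converge to a geodesic in the Hausdorff distance, then they eventually contain any given interior point of the limit \cite{MQ}.

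\item\label{F4} For each $r>0$, there are only finitely many points at which a geodesic from $a$ leaves $P$ and continues for a length at least $r$. Indeed, by \cite{LG10} such branches correspond to excursions of the continuous label function above its running minimum.
\end{enumerate}

We also use standard moment bounds for Gaussian multiplicative chaos \cite{RV}. The boundary length of a unit interval has all negative moments, and positive moments of order less than $4/\gamma^2=3/2$. For a quantum disk parametrized by $\D$, almost surely each disk of radius $r$ has area at most $Cr^c$, and each boundary arc of size $r$ has length between $cr^C$ and $Cr^c$.

\subsection{Two touching hulls}
For $0<t<D(a,b)$, let $A_t$ be the \emph{hull} of radius $t$ around $a$. This is the complement of the component of $\{D(a,\cdot)>t\}$ containing $b$. Let $B_t$ be the hull of radius $D(a,b)-t$ around $b$, relative to $a$. These are closed Jordan domains that meet only at $P(t)$, and we mark both at this point. The \emph{gap} $G_t$ is the complement of $A_t\cup B_t$.

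Given $y\in\partial A_t$, we parametrize $G_t$ by the strip $\mathbb S=\R\times(0,\pi)$. The two prime ends at $P(t)$ are sent to $\pm\infty$, the boundary $\partial A_t$ to $\R$, and $y$ to $0$. Let $h$ now denote the field on $\mathbb S$, let $\nu$ be its boundary length measure, and let $\ell_1,\ell_2$ be the lengths of the lower and upper boundaries. Put
\[
\bP=\bN(d\Sigma)\,\one_{0<t<D(a,b)}\,dt\ \nu|_{\partial A_t}(dy).
\]

\begin{proposition}[\cite{LG22,LGR,AHS}]\label{prop:dec}
Up to multiplicative constants, the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item Under $\bN\otimes dt$, the marked hull $A_t$ has law $\int\ell^{-3/2}\,\mathsf H_\ell\,d\ell$. Given $A_t$, its complement is a free pointed Brownian disk of the same perimeter. Here $\mathsf H_\ell$ is the probability law obtained by gluing cyclically the slices given by a homogeneous Poisson process on $\R/\ell\Z$, and marking the boundary point $0$.
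\item Under $\bP$,
\begin{equation}\label{eq:field}
h(w)=\mathbf c+X_{\re w}+h^{\rm lat}(w)+g(w),\qquad g(w)=-\gamma\log|e^w-1|+\gamma(\re w)_+ .
\end{equation}
The terms are independent, $\mathbf c$ has law $e^{\xi\mathbf c}d\mathbf c$, and $h^{\rm lat}$ is the part of a free boundary GFF with mean zero on vertical segments. The processes $(X_x)_{x\ge0}$ and $(X_{-x})_{x\ge0}$ are independent Brownian motions from $0$ with variance $2$ and drift $-\xi$.
\item Given $h$, the hulls $A_t$ and $B_t$ are independent with laws $\mathsf H_{\ell_1}$ and $\mathsf H_{\ell_2}$. The sphere is the metric gluing of the three pieces along boundary length.
\end{enumerate}
\end{proposition}

We explain how this is read off from the references. Part (i) is the hull decomposition of \cite[Section 3]{LG22}, integrated over the radius. The slices are coded by Brownian snake excursions, and the Poisson process is invariant under scaling lengths by $\lambda^2$ and distances by $\lambda$. The atoms in any interval around $0$ determine a neighborhood of the marked point.

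By \cite[Sections 4 and 5]{LGR}, given $\ell_1$, the gap is a free Brownian disk of perimeter $\ell_1+\ell_2$ seen from a uniform boundary point, and $\ell_2$ has density proportional to $(\ell_1+\ell_2)^{-5/2}$. With (i), the pair $(\ell_1,\ell_2)$ has density $C(\ell_1+\ell_2)^{-5/2}$. So the gap is a two-pointed quantum disk of weight $2$. Formula \eqref{eq:field} is the description of this disk with a third marked point in \cite[Section 2]{AHS}.

The independence in (iii) follows from (i) and the symmetry between $a$ and $b$. Finally, distances in the Brownian sphere and in the pointed disk are infima over concatenations of geodesics towards the distinguished point. Each such geodesic enters the hull of that point at most once, which gives the gluing statement.

\section{Averaging a welding over rotations}\label{sec:avg}

A \emph{cap} is a copy of $\D$ with a boundary measure and a marked boundary point. To \emph{rotate} a cap is to move the marked point along the boundary by a given length. A hull is a cap. So is a quantum disk with a boundary point sampled from its length measure. In both cases the law given the perimeter is invariant under rotation.

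Fix a gap $G$ and two caps with perimeters $\ell_1,\ell_2$. In this section we parametrize $G$ by $\D$, with $\pm\infty$ sent to $\pm1$ and $i\pi/2$ sent to $0$. Let $\beta_1,\beta_2$, defined on $[0,1]$, parametrize the two boundary arcs of $G$ proportionally to length. Let $\alpha_1,\alpha_2:\R/\Z\to\partial\D$ do the same for the caps.

A \emph{welding} with rotations $s=(s_1,s_2)$ consists of conformal maps $\varphi$ on $G$ and $f_1,f_2$ on the caps. They are continuous up to the boundary, have disjoint images whose closures cover the sphere, and satisfy
\[
f_i(\alpha_i(u+s_i))=\varphi(\beta_i(u)),\qquad \varphi(w)=1/w+O(1)\ \text{ as }w\to0 .
\]
We call the welding \emph{regular} if $\varphi$ is H\"older near $\partial\D$, each $\beta_i$ is H\"older, and each $\alpha_i^{-1}$ has modulus of continuity $O(\log^{-M}(1/r))$ for every $M$.

\begin{proposition}\label{prop:avg}
Fix $G$ and $w\in\D\setminus\{0\}$. The integral $\int_{[0,1]^2}\log|\varphi_s'(w)|\,ds$ has the same value for all pairs of caps that admit a regular welding $\varphi_s$ for almost every $s$.
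\end{proposition}

\begin{proof}
Let $\Lambda=\log(-w^2\varphi'(w))$, with the branch that vanishes at the origin. By the distortion theorem, $|\Lambda|$ is bounded in terms of $w$ alone. Let $\alpha_i^n,\beta_i^n$ be the piecewise linear interpolations of $\alpha_i,\beta_i$ at the multiples of $2^{-n}$. They are bi-Lipschitz, so the measurable Riemann mapping theorem provides weldings for them. Denote these by $\Sigma^n_s$, with maps $\varphi^n_s$ and values $\Lambda^n_s$.

\smallskip\noindent\emph{Step 1: the average of $\Lambda^n_s$ does not depend on the caps.}
Call a cap \emph{flat} if $\alpha(u)=e^{2\pi iu}$. Extending $\alpha^n_1$ radially, we view the first cap as a flat cap carrying a Beltrami coefficient $m$, with $\|m\|_\infty<1$, which is continuous off finitely many rays.

For $0<|\zeta|\le1$, put on $\zeta\D$ the image of $m$ under $z\mapsto\zeta z$, and put $0$ on the rest of the flat cap. Let $\Lambda(\zeta)$ be the value of $\Lambda$ for the resulting welding. For $|\zeta|=1$ we recover the rotated weldings. Solutions of the Beltrami equation are continuous under almost everywhere convergence of uniformly elliptic coefficients. Hence $\Lambda(\zeta)$ extends continuously to $\overline\D$, and $\Lambda(0)$ is the value for a flat first cap.

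Fix $0<|\zeta_0|<1$. Let $\chi$ be a smooth function on $\D$, equal to $1$ near $\zeta_0\overline\D$ and to $0$ near $\partial\D$. For $\zeta$ close to $\zeta_0$, the map
\[
z\mapsto z+(\zeta/\zeta_0-1)\chi(z)z
\]
is a diffeomorphism of the cap. It pulls back the structure with parameter $\zeta$ to a Beltrami coefficient that is independent of $\zeta$ on $\zeta_0\D$ and holomorphic in $\zeta$ elsewhere. By the Ahlfors--Bers theorem \cite{AhB}, $\Lambda(\zeta)$ is holomorphic near $\zeta_0$.

So $\Lambda(\zeta)$ is holomorphic in $\D$, and its average over $\partial\D$ is $\Lambda(0)$. Repeating this for the second cap, we see that $\int\Lambda^n_s\,ds$ is the value for two flat caps. This depends only on $G$ and $n$.

\smallskip\noindent\emph{Step 2: $\Lambda_s^n\to\Lambda_s$ whenever the welding $\varphi=\varphi_s$ is regular.}
Since $\varphi$ is univalent and H\"older, there is $\epsilon>0$ such that
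\[
\int|\varphi'(re^{i\theta})|^2d\theta=O((1-r)^{\epsilon-1})\qquad\text{as }r\to1;
\]
see \cite{Pom,SS}. Let $r_j=1-2^{-j}$. By the distortion theorem and H\"older's inequality, the function $\varphi(r_{j+1}e^{i\theta})-\varphi(r_je^{i\theta})$ has $p$-variation norm $O(2^{j(1/p-(1+\epsilon)/2)})$ for $1\le p<2$. Summing over $j$, we find that $\varphi|_{\partial\D}$ has finite $p$-variation for some $p<2$.

On the boundary of the $i$-th cap define $U_n$ by
\[
U_n(\alpha_i^n(u+s_i))=\varphi(\beta^n_i(u)).
\]
Then $U_n\to f_i$ uniformly. All the $U_n$ have the same $p$-variation, as they are reparametrizations of one curve. Linear interpolation preserves a concave modulus of continuity up to a constant. So the $U_n$ have a common modulus $O(\log^{-M}(1/r))$ for every $M$.

For a function $V$ on the circle, summing over the dyadic arcs $J$ of each generation $j$ gives
\[
\|V\|_{\dot H^{1/2}}^2\le C\sum_j\sum_J(\operatorname{osc}_{3J}V)^2\le C\|V\|^p_{p\text{-var}}\sum_j\max_J(\operatorname{osc}_{3J}V)^{2-p}.
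\]
Take $V=U_n-f_i$ and $M>1/(2-p)$. By dominated convergence $U_n\to f_i$ in $\dot H^{1/2}$. Thus the harmonic extension of $U_n$ converges to $f_i$ in the Dirichlet norm.

Define $u_n$ on $\Sigma_s^n$ to be $\varphi$ on $G$ and these harmonic extensions on the caps. Away from its pole it is continuous and locally in $W^{1,2}$. Since the $f_i$ are holomorphic, $\int|\bar\partial u_n|^2\to0$. Let $v_n$ be the difference between $u_n$ and the uniformizing map of $\Sigma^n_s$. The poles cancel, so $v_n\in W^{1,2}(\Sigma_s^n)$ and
\[
\int|\partial v_n|^2=\int|\bar\partial v_n|^2\longrightarrow0 .
\]
On $G$ we have $v_n=\varphi-\varphi_s^n$. Hence $(\varphi^n_s)'\to\varphi'$ locally uniformly, which proves Step 2. Bounded convergence and Step 1 finish the proof.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $G$ have the law \eqref{eq:field}. Given $G$, let the caps be two independent hulls, or two independent quantum disks, with perimeters $\ell_1,\ell_2$. In both cases a regular welding exists almost surely.
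\end{lemma}

\begin{proof}
For hulls, the welding is the Brownian sphere. For quantum disks, the pieces are absolutely continuous with respect to independent quantum wedges near each point of the interface. Their welding is locally a quantum cone, with conformally removable interfaces \cite{She,DMS}. These local charts give the welding. In both cases each small disk of radius $r$ centered near the interface has quantum area at least $r^C$.

By Koebe's theorem, the image of the disk $B(w,(1-|w|)/2)\subset G$ contains a disk of radius $c|\varphi'(w)|(1-|w|)$. Its quantum area is at most $C(1-|w|)^c$. Hence $|\varphi'(w)|\le C(1-|w|)^{c-1}$ near $\partial\D$, and $\varphi$ is H\"older. The bounds on boundary lengths show that $\beta_i$ is H\"older, and that $\alpha_i^{-1}$ is H\"older for a quantum disk.

It remains to treat $\alpha_1^{-1}$ for the hull $A=A_t$; the other hull is symmetric. Fix $\zeta>0$. For $x\in\partial A$, let $\pi_x$ be a geodesic from $x$ to $a$. We claim that for small $\sigma$, uniformly in $x$, the hyperbolic distance in $A$ from $a$ to $\pi_x(\sigma)$ is at most $\sigma^{-C\zeta}$.

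Let $z\in\pi_x([\sigma,2\sigma])$ and let $\rho$ be the Euclidean distance from $z$ to $\partial A$. By \ref{F1}, $\sigma^C\le\rho\le\sigma^c$. Any circuit in $\{2\rho<|\cdot-z|<4\rho\}$ meets $\pi_x([\sigma,t])$. If its length were less than $\sigma$, it would lie in $\{D(a,\cdot)<t\}$. The region it encloses would then lie in the interior of $A$, although it contains a point of $\partial A$. So every such circuit has length at least $\sigma$. By \ref{F2}, the geodesic needs time at least $\sigma^{1+C\zeta}$ to go from $z$ to $\partial B(z,\rho/2)$. Thus $\pi_x([\sigma,2\sigma])$ is covered by $\sigma^{-C\zeta}$ steps of bounded hyperbolic length. Summing over dyadic values of $\sigma$ proves the claim.

Now let $x,x'\in\partial A$ be at small Euclidean distance $\rho$. Take $\sigma=\rho^C$ so that $\pi_x([0,\sigma])$ and $\pi_{x'}([0,\sigma])$ have diameter at most $\rho/10$. The extremal distance between these two curves is then bounded below. By the claim, their preimages under $f_1$ have diameter at least $c\exp(-\rho^{-C\zeta})$. So their landing points on $\partial\D$ are at distance at least $c\exp(-\rho^{-C\zeta})$.

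As $\zeta$ is arbitrary, $f_1|_{\partial\D}$ has modulus of continuity $O(\log^{-M}(1/r))$ for every $M$. By Beurling's estimate, an arc of $\partial A$ of diameter $\rho$ has harmonic measure $O(\rho^{1/2})$ in $G$. Its length is therefore $O(\rho^c)$. This gives the required modulus for $\alpha_1^{-1}$.
\end{proof}

Boundaries of H\"older domains are conformally removable \cite{JS}. So in both cases of Lemma \ref{lem:reg}, the conformal structure of the welding is determined locally by the pieces.

\section{Widening the gap}\label{sec:tilt}

We return to strip coordinates. Let $\bP_0$ be $\bP$ conditioned on $\mathbf c\in[0,1]$. Fix $q\in(\xi,3\xi/2)$, and let $\bQ$ be the same law with drift $-q$ in place of $-\xi$. The conditional law of the caps given $h$ is unchanged. The caps are hulls unless we say otherwise.

Let $N_n^\pm=\{\pm\re w\ge n\}$. Let $K_n$ be the union of these two half-strips and of the point where the four sectors meet, which we call the \emph{apex}. Let $\cG_n$ be generated by $h|_{\{|\re w|<n\}}$, by the lengths of the four boundary rays of $N_n^\pm$, and by the caps. Under $\bP_0$, the surface $\Sigma_n$ obtained by removing $K_n$ from the welding is $\cG_n$-measurable. This includes its conformal structure and, for hulls, its internal metric. Set
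\begin{equation}\label{eq:W}
\theta=\frac{q-\xi}2,\qquad s=\frac{q^2-\xi^2}4,\qquad W_n=\prod_\pm e^{-\theta X_{\pm n}-sn}.
\end{equation}
Note that $2(\theta q-s)=I$.

\begin{lemma}\label{lem:RN}
On $\cG_n$ the laws $\bQ$ and $\bP_0$ are equivalent, with $d\bQ/d\bP_0=W_nR_n$. The variables $R_n$ are tight under $\bQ$.
\end{lemma}

\begin{proof}
By Girsanov's theorem, $W_n$ is the density for $h|_{\{|\re w|<n\}}$. Given this restriction, the two half-strips are independent. For each boundary ray of $N_n^+$, choose a Cameron--Martin function that is positive on this open ray and zero on the other one. Given the rest of the field, the length of the ray is a smooth increasing bijection $\R\to(0,\infty)$ of the corresponding Gaussian coefficient. So under both laws the four lengths have a positive conditional density, and $R_n$ is the ratio of these densities.

On $N_n^+$, the field $h-\mathbf c-X_n$ is the sum of three terms: a harmonic function determined by the conditioning, an independent GFF vanishing on $\{\re w=n\}$, and the drift. So the factor of $R_n$ coming from $N_n^+$ is a fixed function of the shifted harmonic function and of the two lengths divided by $e^{\gamma(\mathbf c+X_n)/2}$. Without the term $g$, the $\bQ$-law of these data would not depend on $n$. The term $g$ changes this law by $o(1)$ in total variation, since $g$ and its gradient decay exponentially. The same holds for $N_n^-$.
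\end{proof}

In particular the surfaces $\Sigma_n$ are defined under $\bQ$. Their increasing union is a sphere with the apex removed.

\subsection{The cone at the apex}
Let $\mathcal W_+,\mathcal W_-$ be independent quantum wedges of weight $\gamma(q+\gamma/2)$. In strip coordinates, the vertical averages of their fields have drift $-q$ towards the apex. Under $\bQ$, the law of $h$ on $N^+_2\cup N^-_2$ is equivalent to that of the corresponding parts of $\mathcal W_\pm$. We construct the two hulls from two Poisson processes on $\R$ that are independent of $h$, by restricting them to $[-\ell_i/2,\ell_i/2]$. The unrestricted processes define two half-planes $\mathcal H_1,\mathcal H_2$.

Let $\cC$ be the cyclic gluing of $\mathcal H_1,\mathcal W_+,\mathcal H_2,\mathcal W_-$. The law of these four pieces is invariant under adding $u$ to the fields and scaling the slices accordingly. Lengths are then multiplied by $e^{\gamma u/2}$ and distances by $e^{\xi u}$. Every compact part of $\cC$ minus its apex can be scaled into the region where we have equivalence with $\bQ$. So it carries a conformal structure and a length metric. By stationarity in $u$ and recurrence, both ends are surrounded by infinitely many disjoint annuli of modulus bounded below. Hence $\cC$ minus its apex is conformally $\C\setminus\{0\}$. It follows that under $\bQ$ too, the apex is a puncture.

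The germ $\sigma$-field at the apex is trivial. Indeed, this is true for each of the independent ingredients: the Brownian motions, the lateral fields and the Poisson processes. So a germ event of positive probability for $\cC$ holds $\bQ$-almost surely.

Let $\varphi$ be the embedding of the gap under $\bQ$, normalized as in Section \ref{sec:avg} but written in strip coordinates. Put $Y(T)=\log|\varphi'(T+i\pi/2)|$.

\begin{proposition}\label{prop:exp}
$\bQ$-almost surely, $Y(T)/T\to-\kappa$ as $T\to\infty$.
\end{proposition}

\begin{proof}
Embed $\cC$ in $\C$ with the apex at $0$, and let $\psi$ be the resulting map on $\mathcal W_+$. Let $\sigma(u)$ be the first position at which the vertical average of the field of $\mathcal W_+$ equals $-u$. Then $\sigma(u)/u\to1/q$. The process
\[
Z(u)=\log|\psi'(\sigma(u)+i\pi/2)|
\]
has stationary increments. By the distortion theorem they are bounded by a constant times those of $\sigma$, so they are integrable. By the ergodic theorem, $Z(u)/u$ converges almost surely. A conformal map between neighborhoods of two punctures has a nonzero derivative at the puncture. Therefore $Y(T)/T$ converges $\bQ$-almost surely. Its limit is a germ variable, hence a constant.

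Now take quantum disks as caps. Near their marked points they are absolutely continuous with respect to wedges of weight $2$. The corresponding cone is a cyclic welding of four independent wedges. By \cite[Theorems 1.2 and 1.5]{DMS} it is a quantum cone of weight $4+2\gamma(q+\gamma/2)$. A cone with an $\alpha$-singularity has weight $2\gamma(Q-\alpha)$, so here $Q-\alpha=q+Q$.

Let $\rho(u)$ be the largest radius $\rho$ at which the circle average of the cone's field plus $Q\log\rho$ equals $-u$. Then $u^{-1}\log\rho(u)\to-1/(Q-\alpha)$. By scale invariance, the law of $Z(u)-\log\rho(u)$ does not depend on $u$. Thus, with quantum disks as caps, $Y(T)/T\to-q/(q+Q)=-\kappa$.

As $|Y(T)|\le CT$ for $T\ge1$, it suffices to show that $\bQ[Y(T)]$ is the same for the two kinds of caps. Let $\bQ_n$ agree with $\bQ$ on $\cG_n$ and have the conditional law of $\bP_0$ given $\cG_n$. Then $\bQ_n\ll\bP_0$. By Lemma \ref{lem:reg}, rotation invariance and Proposition \ref{prop:avg}, $\bQ_n[Y(T)]$ is the same for the two kinds of caps.

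Couple $\bQ_n$ and $\bQ$ so that $\Sigma_n$ is the same. The two embeddings then differ by a normalized conformal map defined off $K_n$. Since $K_n$ shrinks to a point, these maps converge to the identity, up to translation. Hence $\bQ_n[Y(T)]\to\bQ[Y(T)]$ by bounded convergence, for either kind of cap.
\end{proof}

\subsection{Shields}
The hull $B_t$ depends on the distant point $b$, and so the ends of the gap are not a priori local objects. The following event makes them local.

\begin{defn}\label{def:shield}
Let $\cL$ be a Jordan curve of length $\lambda$ that separates the apex from $a$ and $b$. Let $V$ be the side containing the apex, and let $r\ge10\lambda$. Call a path \emph{admissible} if
\begin{itemize}
\item it has length $r$ and ends on $\cL$;
\item it avoids $V$, and is shortest among the paths that avoid $V$ and have the same endpoints;
\item it starts at distance at least $r-\lambda$ from the union of $V$ and the first hull.
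\end{itemize}
We call $\cL$ an \emph{$r$-shield} if all admissible paths pass through a common point outside $\overline V$. It \emph{encloses} $K_k$ if $K_k\subset V$.
\end{defn}

The existence of an $r$-shield enclosing $K_k$ is a $\cG_k$-measurable event. Whether $\cL$ is a shield depends only on the points outside $V$ within distance $2r$ of $\cL$. So the definition also makes sense in $\cC$, where $\cL$ is required to separate the apex from infinity.

\begin{lemma}\label{lem:shield}
$\bQ$-almost surely, for each $\eta>0$ and all large $k$, there is an $r$-shield enclosing $K_k$ with $r\le e^{-(\xi q-\eta)k}$.
\end{lemma}

\begin{proof}
We first work under $\bP_0$ and fix a small $r$. By \ref{F4}, for almost every $t$ there is $r_0\in(0,r)$ such that every geodesic of length $t+r$ from $a$ through $P(t)$ follows $P$ on $[t,t+r_0]$. By \ref{F1} and \ref{F2}, there are curves $\cL_j$ around $P(t)$ whose lengths and diameters tend to $0$.

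Any subsequential limit of admissible paths for $\cL_j$ joins $P(t)$ to a point at distance $r$ from $A_t$, and has length at most $r$. It is therefore a continuation of $P|_{[0,t]}$ as a geodesic, and it contains $P([t,t+r_0])$. For large $j$, the parts of the admissible paths that converge to $P([t+r_0/4,t+3r_0/4])$ are true geodesics, because a detour through $V$ would be longer. By \ref{F3} they contain $P(t+r_0/2)$. So $\cL_j$ is an $r$-shield for all large $j$.

Thus, $\bP_0$-almost surely, there are shields in every neighborhood of the apex. By Lemma \ref{lem:RN}, with positive $\bQ$-probability there is a shield within the region where $\bQ$ and $\cC$ have equivalent laws. So $\cC$ has a shield with positive probability.

Let $\sigma_\pm(u)$ be the hitting positions of the level $-u$ in $\mathcal W_\pm$. Consider the event that $\cC$ has an $r$-shield with $r\le e^{-\xi u}$ which encloses the parts of $\mathcal W_\pm$ beyond $\sigma_\pm(u+C)$. It is stationary in $u$, and it has positive probability if $C$ is large. By the ergodic theorem, with positive probability it occurs for a set of $u$ having a positive density. The gaps in that set are then $o(u)$. Since $\sigma_\pm(u)/u\to1/q$, the conclusion of the lemma holds for $\cC$ with positive probability. It is a germ event, so it holds $\bQ$-almost surely.
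\end{proof}

\begin{lemma}\label{lem:local}
Let $t'<t$. Suppose that at time $t'$ the sphere $\Sigma$ has an $r$-shield enclosing $K_k$, with $r\le(t-t')/10$. Let $\Sigma'$ be another sphere with the same marked hull $A_t$. Then the half-strips $N_k^\pm$ of $G_{t'}(\Sigma)$, with their boundary lengths, are also neighborhoods of the two ends of $G_{t'}(\Sigma')$.
\end{lemma}

\begin{proof}
Write $D',b'$ for the metric and second marked point of $\Sigma'$. The two spheres share $A_{t'}$ and $P|_{[0,t]}$. The curve $\cL$ meets $P$ both before and after time $t'$, and it does so within time $\lambda$ of $t'$. Hence $V$ and the $3r$-neighborhood of $\cL$ lie in the interior of $A_t$.

Let $\pi$ be a $D'$-geodesic from $b'$ to a point $z\in\overline V$, and let $z_0$ be its first point on $\cL$. Since $\cL$ meets $P([t',t])$,
\[
D'(b',z_0)\le D'(a,b')-t'+\lambda .
\]
The point of $\pi$ at distance $\sigma$ before $z_0$ is therefore at distance at least $t'+\sigma-\lambda$ from $a$. So the point at distance $r$ before $z_0$ lies outside $A_{t'}$, at distance at least $r-\lambda$ from $A_{t'}\cup V$. The part of $\pi$ from this point to $z_0$ is admissible. Hence $\pi$ passes through the common point $p$ of Definition \ref{def:shield}, and
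\[
D'(b',z)-D'(b',P(t'))=D(p,z)-D(p,P(t'))\qquad\text{for all }z\in\overline V .
\]

The right side does not depend on $\Sigma'$. So the ball around $b'$ that touches $A_{t'}$ has the same intersection with $\overline V$ as the ball around $b$. The interiors of $N_k^\pm$ avoid this ball and are adjacent to $A_{t'}$, so they lie in $G_{t'}(\Sigma')$. Their boundary rays lie on $\partial A_{t'}$ and on the ball, so they lie on the boundary of $G_{t'}(\Sigma')$. Boundary length is determined locally by the gap.
\end{proof}

\section{A measure on exceptional times}\label{sec:moment}

In this section we prove Proposition \ref{prop:measure}. Fix a small $\eta>0$, and let $r_k=e^{-(\xi q-\eta)k}$. Let $\nu_j^\pm=\nu(\pm[j,j+1])$ be lengths on the lower boundary, and let $J=P([0,1/2])$. For constants $k_0$ and $L$, let $E_n$ be the event that $\mathbf c\in[0,1]$ and the following hold.

\begin{enumerate}[label={\bf E\arabic*},itemsep=.5ex]
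\item\label{E1} The lengths $\ell_1,\ell_2$ and the radii of both hulls lie in $[1,2]$, and $\nu([-k_0,k_0])\ge1/2$.
\item\label{E2} $|\log\nu_j^\pm+\gamma qj/2|\le\eta j$ for $k_0\le j<n$, and $\nu^\pm_{n-1}\le Le^{\gamma X_{\pm n}/2}$.
\item\label{E3} For $k_0\le k\le n$, the extremal distance between $K_k$ and $J$ is at most $(\kappa+\eta)k/2\pi$.
\item\label{E4} For $k_0\le k\le n$, there is an $r$-shield enclosing $K_k$ with $r\le r_k$.
\end{enumerate}

This event belongs to $\cG_n$. On the sphere, define
\[
M_n(t)=\int_{\partial A_t}W_n\one_{E_n}\,\nu(dy).
\]
It vanishes unless $D(a,b)\in[2,4]$ and $t\in[1,D(a,b)-1]$.

\begin{lemma}\label{lem:first}
If $k_0$ and $L$ are large, then $c\le\bN[\int M_n(t)\,dt]\le C$ for all $n>k_0$.
\end{lemma}

\begin{proof}
Up to a constant factor, this quantity is $\bP_0[W_n\one_{E_n}]=\bQ[R_n^{-1}\one_{E_n}]$, which is at most $1$. By Lemma \ref{lem:RN}, it suffices to bound $\bQ(E_n)$ from below.

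The first condition in \ref{E1} has positive probability, and it implies the second for all large $k_0$, almost surely. The first condition in \ref{E2} holds for all large $j$, by the law of large numbers and the moment bounds. The second holds with high probability for large $L$, uniformly in $n$.

By Koebe's theorem, $K_k$ has diameter at least $ce^{Y(k+1)}$ in the embedding $\varphi$. By Teichm\"uller's estimate, its extremal distance to $J$ is at most $-Y(k+1)/2\pi+C$. So Proposition \ref{prop:exp} gives the bound in \ref{E3} for all large $k$, almost surely. Lemma \ref{lem:shield} does the same for \ref{E4}.
\end{proof}

\begin{lemma}\label{lem:second}
For all $n>k_0$ and $\delta\in(0,1)$,
\[
\bN\Big[\iint M_n(t)M_n(t')\one_{\delta\le t-t'\le2\delta}\,dt\,dt'\Big]\le C\delta^{1-I/(\xi q)-O(\eta)} .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:measure}]
Sum Lemma \ref{lem:second} over dyadic $\delta$. The measures $M_n(t)\,dt$ have bounded expected energy for an exponent $1-I/(\xi q)-O(\eta)$, and so their masses have bounded second moments. They vanish outside an event of finite $\bN$-measure. By Lemma \ref{lem:first} and the Paley--Zygmund and Markov inequalities, on an event of measure at least $c$ they have mass at least $c$ and energy at most $C$. On an event of positive measure this happens for infinitely many $n$. A subsequential weak limit $\mu$ is then nonzero and has finite energy.

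Let $M_n(t)>0$ and $k_0\le k\le n$, and use the embedding with $a=0$ and $b=\infty$. Let $d>0$ be the Euclidean distance from $J$ to $P([1,D(a,b)-1])$. If $K_k$ has diameter $\rho<d$, then its extremal distance to $J$ is at least $\frac1{2\pi}\log(d/\rho)$. By \ref{E3}, its diameter is at least $d\,e^{-(\kappa+\eta)k}$.

The shield in \ref{E4} surrounds $K_k$, so it has at least this diameter. It also lies in the closed $D$-ball of radius $r_k$ around $P(t)$. The set of times at which this ball has diameter at least $d\,e^{-(\kappa+\eta)k}$ is closed. Hence it contains $\operatorname{supp}\mu$. Starting from a smaller $\eta$, we obtain (a) and (b).
\end{proof}

\subsection{Proof of Lemma \ref{lem:second}}
Let $p=2\theta/\gamma$, which lies in $(0,1/8)$. Let $k$ be the least integer such that $k\ge k_0$ and $r_k\le\delta/10$. Then $e^{(I+O(\eta))k}\le C\delta^{-I/(\xi q)-O(\eta)}$. By \eqref{eq:W} and \ref{E2}, on $E_n$ we have
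\begin{equation}\label{eq:Wbound}
W_n\le C\prod_\pm(\nu_{n-1}^\pm)^{-p}e^{-sn}\le Ce^{(I+O(\eta))n}.
\end{equation}
If $n<k+10$, the lemma follows from this bound and Lemma \ref{lem:first}.

Assume now that $n\ge k+10$, and put $k'=k+5$ and $m=n-1-k'$. Using \ref{E2} at $j=k'$, we get on $E_n$
\begin{equation}\label{eq:split}
W_n\le Ce^{(I+O(\eta))k}\prod_\pm\Big(\frac{\nu^\pm_{k'}}{\nu^\pm_{n-1}}\Big)^pe^{-sm}.
\end{equation}
We will bound the product at time $t'$ by a function of $A_t$, whose law is not affected by the weight $M_n(t)$.

For integers $j\ge4$, let
\[
\overline\nu^\pm_j=\nu(\pm[j-2,j+2]),\qquad \underline\nu^\pm_j=\min_{|x-j|\le1}\nu(\pm[x,x+\tfrac12]),
\]
and define
\[
F=\one_{\ell_1\le2}\prod_\pm\sum_{j\ge4}\one_{\{\overline\nu_j^\pm\ge e^{-\gamma qk'}\}}\Big(\frac{\overline\nu^\pm_j}{\underline\nu^\pm_{j+m}}\Big)^pe^{-sm},\qquad F(\Sigma,t')=\int_{\partial A_{t'}}F\,\nu(dy).
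\]

\smallskip\noindent\emph{Step 1: $\bP[F]\le Ck^2$.}
Fix $\mathbf c$ and the two summation indices $j_+,j_-$. Write $\overline\nu_j^\pm=e^{\gamma(\mathbf c+X_{\pm j})/2}\overline Z^\pm_j$, and define $\underline Z_j^\pm$ in the same way. Then
\[
(\overline\nu^\pm_j/\underline\nu^\pm_{j+m})^pe^{-sm}=e^{-\theta(X_{\pm(j+m)}-X_{\pm j})-sm}\,(\overline Z_j^\pm/\underline Z_{j+m}^\pm)^p .
\]
The exponential is the Girsanov density that changes the drift to $-q$ on $\pm[j,j+m]$. Let $\mathbb P'$ be the law after making this change at both ends.

Under $\mathbb P'$, the variables $\overline Z$ have uniformly bounded moments of each positive order less than $3/2$. The variables $\underline Z$ have uniformly bounded negative moments of all orders. Since $8p<1$, the product of the two factors $(\overline Z/\underline Z)^p$ is bounded in $L^4$. By H\"older's inequality, the term with indices $j_\pm$ has expectation at most
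\[
C\,\mathbb P'(\ell_1\le2)^{1/4}\prod_\pm\mathbb P'\big(\overline\nu^\pm_{j_\pm}\ge e^{-\gamma qk'}\big)^{1/4}.
\]

The negative moments of $\nu([1,2])$ bound the first factor by $Ce^{-2\xi\mathbf c_+}$, where $\mathbf c_+=\max(\mathbf c,0)$. Since $X$ has negative drift, Markov's inequality with a small exponent $\epsilon$ gives
\[
\mathbb P'(\overline\nu_j^\pm\ge e^{-\gamma qk'})\le Ce^{\epsilon(\mathbf c+2qk')-cj}.
\]
So each of the two sums over $j$ is at most $C(k+\mathbf c_+)$. Integrating against $e^{\xi\mathbf c}d\mathbf c$ proves Step 1.

\smallskip\noindent\emph{Step 2: the product in \eqref{eq:split} is controlled by $A_t$.}
Suppose that $t-t'\ge\delta$ and that $E_n$ holds at time $t'$, for some choice of the third point. Let $\Sigma'$ be any sphere with the same marked hull $A_t$. By \ref{E4} and Lemma \ref{lem:local}, the half-strips $N_k^\pm$ are neighborhoods of the ends of $G_{t'}(\Sigma')$. Let $y'\in\partial A_{t'}$ lie outside them. By \ref{E1}, such points have total length at least $1/2$.

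Let $\psi$ be the strip coordinate of $G_{t'}(\Sigma')$ with $y'$ at $0$, viewed as a function on $N_k^+$. By reflection, $e^{-\psi}$ is a univalent function of $e^{k-w}\in\D$. It vanishes at the origin and omits the value $1$. Koebe's quarter and growth theorems give $\psi(k')\ge3.5$, and
\[
|\psi(x)-\psi(k')-(x-k')|\le0.05\qquad\text{for real }x\ge k'.
\]

Let $j\ge4$ be an integer nearest to $\psi(k')$. Then $\psi([k',k'+1])\subset[j-2,j+2]$, and $\psi([n-1,n])$ contains an interval $[x,x+\frac12]$ with $|x-j-m|\le1$. So the quantities $\overline\nu^+_j$ and $\underline\nu^+_{j+m}$ computed in $\Sigma'$ satisfy
\[
\overline\nu^+_j\ge\nu^+_{k'}\ge e^{-\gamma qk'},\qquad \underline\nu^+_{j+m}\le\nu^+_{n-1},
\]
where $\nu^+_{k'}$ and $\nu^+_{n-1}$ are computed in $\Sigma$. The same holds at the other end. Hence the product in \eqref{eq:split} is at most $2F(\Sigma',t')$.

Let $F_*(A_t,t')$ be the average of $F(\Sigma',t')$ over the conditional law of $\Sigma'$ given $A_t$, as in Proposition \ref{prop:dec}(i). We have shown that
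\begin{equation}\label{eq:dom}
M_n(t')\le Ce^{(I+O(\eta))k}F_*(A_t,t')\qquad\text{whenever }t-t'\ge\delta .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Under the probability measure $W_n\bP_0$, the constant $\mathbf c$ has a bounded density and is independent of $h-\mathbf c$. So $\ell_1$ has a density that is bounded on $[1,2]$, uniformly in $n$. Given $h$, the first hull still has law $\mathsf H_{\ell_1}$. By Proposition \ref{prop:dec}(i), for every nonnegative function $\Psi$ of the marked hull,
\[
\bN\Big[\int M_n(t)\Psi(A_t)\,dt\Big]\le C\,\bN\Big[\int\Psi(A_t)\,dt\Big].
\]
Apply this with $\Psi(A_t)=\int F_*(A_t,t')\one_{\delta\le t-t'\le2\delta}\,dt'$, recalling that $t$ is the radius of $A_t$. By \eqref{eq:dom} and the definition of $F_*$, the left side of Lemma \ref{lem:second} is at most
\[
Ce^{(I+O(\eta))k}\,\bN\Big[\iint F(\Sigma,t')\one_{\delta\le t-t'\le2\delta}\,dt\,dt'\Big]\le Ce^{(I+O(\eta))k}\,\delta\,\bP[F].
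\]
Step 1 finishes the proof. \qed

\end{document}
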